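# Sharp Preparation Time of a Bose–Einstein Condensate in a Stroboscopically Driven Array of Harmonic Traps

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N$ bosons in an open array of $M$ harmonic traps. Raman lasers drive one pair of neighbouring traps at a time, and excited atoms decay by emitting phonons into a background condensate. We solve for the trap populations exactly and prove that every initial state converges to a pure Bose–Einstein condensate (BEC). For fixed $M$ and $N\to\infty$, the worst-case fidelity jumps from 0 to 1 after $(1+o(1))\ln N/(2|\ln\cos(\pi/M)|)$ layers of pulses. Whenever $N$ exceeds a fixed power of $M$, the required number of layers is $\Theta(M^2\ln N)$. The proofs apply to the full many-body master equation. They rest on an exact conservation law for the phase of the Husimi function.

## 1. Introduction

Coupling to a reservoir can pump a many-body system into a pure state. Diehl et al. [1] proposed the jump operators $(a_i^\dagger+a_j^\dagger)(a_i-a_j)$ for preparing a lattice BEC, and treated the relaxation in a linearized theory. Kraus et al. [2] proved that the BEC is the unique steady state, without a rate. Caballar [3] considered a stroboscopically driven array with three occupied traps and reported numerically that the trap populations approach constant values. That work proposed the array as a basis for BEC preparation, and was later extended to longer arrays [4].

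More is known about preparation times for hard-core bosons, or qubits. Their correlation functions obey closed equations [5], and stroboscopic two-site maps have been realized with trapped ions [6]. Feldmeier et al. [7] analysed layered protocols, exactly for one particle and by heuristics and numerics for many. Dörstel et al. [8] obtained two-sided fidelity bounds for qubit Dicke states. For traps that hold many atoms, Bose enhancement makes the equations nonlinear, and the known relaxation results are linearized or numerical [1, 9, 10]. We know of no previous sharp bound on the preparation time from arbitrary initial states in this setting.

Here we obtain such a bound. The convergence turns out to be abrupt, a behaviour known as cutoff [11]. Sections 2 and 3 give the interaction Hamiltonian and the master equation. Section 4 states and proves the results, and Section 5 discusses their scope.

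## 2. Interaction Hamiltonian for an Array of $M$ Traps

Let $a_1,\dots,a_M$, with $M\ge3$, be the ground-level modes. Let $e_j$ be the excited mode between traps $j$ and $j+1$, a pair that we call bond $j$. In the nearest-neighbour and long-wavelength approximations of Ref. [3], the coupling to the phonons $b_q$ is

$$H_{SB}=\sum_q G_q\sum_{j=1}^{M-1}\big[e_j^\dagger(a_{j+1}-a_j)+\text{h.c.}\big](b_q+b_q^\dagger),\qquad G_q\propto\sqrt{|q|}.$$

For Raman lasers with Rabi frequencies $\Omega_j$ and large detunings, adiabatic elimination replaces $e_j$ by a multiple of $\lambda_j(a_j+a_{j+1})$, where $\lambda_j\propto\Omega_j$. We redefine $a_j\to(-1)^ja_j$ and set

$$s_j=\frac{a_j+a_{j+1}}{\sqrt2},\qquad d_j=\frac{a_j-a_{j+1}}{\sqrt2}.$$

Phonon emission is then accompanied by the operator $c=\sum_j\lambda_js_j^\dagger d_j$. The target state is

$$|\mathrm{BEC}\rangle=\frac{(A^\dagger)^N}{\sqrt{N!}}|0\rangle,\qquad A=\frac1{\sqrt M}\sum_ja_j .$$

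## 3. Master Equation for the Dissipative Dynamics of the Array

We take the reservoir at zero temperature and make the Born–Markov and rotating-wave approximations. As in Ref. [3], we neglect tunnelling, interactions among the trapped atoms and level shifts. This gives

$$\dot\rho=\gamma\big(c\rho c^\dagger-\tfrac12\{c^\dagger c,\rho\}\big).\tag{1}$$

The equation in Ref. [3] also contains rapidly oscillating terms and a dissipator with negative rate. The latter comes from assigning negative energy to phonons with $q<0$, and it is absent when the energy is proportional to $|q|$. Both equations conserve the atom number, so the growth in total atom number reported there cannot follow from either. We work at fixed $N$.

A static drive does not select the BEC. For $M=3$ and $(\lambda_1,\lambda_2)=(1,\lambda)$ with $\lambda\neq0$, the one-body matrix of $2c$ has characteristic polynomial $z^3+\lambda z$. Let $F_0^\dagger,F_\pm^\dagger$ create its eigenvectors. Then $c$ annihilates every state $(F_0^\dagger)^{N-2r}(F_+^\dagger F_-^\dagger)^r|0\rangle$.

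We therefore drive one bond at a time. A *pulse* on bond $j$ is $e^{\tau\mathcal L_j}$, where $\mathcal L_j$ is the generator (1) with $c=s_j^\dagger d_j$. If $|m,k\rangle$ has $m$ atoms in $s_j$ and $k$ in $d_j$, then

$$\begin{aligned}\mathcal L_j|m,k\rangle\langle m',k'|={}&\gamma\sqrt{(m+1)(m'+1)kk'}\,|m+1,k-1\rangle\langle m'+1,k'-1|\\&-\tfrac\gamma2\big[(m+1)k+(m'+1)k'\big]\,|m,k\rangle\langle m',k'|.\end{aligned}\tag{2}$$

This is Dicke superradiant decay. The limit $\tau\to\infty$ exists and leaves $d_j$ empty. We call it a *complete* pulse.

## 4. Time Evolution of the Trapped Atoms Under Stroboscopic Driving

Layer $\ell=1,2,\dots$ pulses all bonds $j\equiv\ell\pmod2$. These pulses commute. They are complete unless stated otherwise. With $\rho_\ell$ the state after $\ell$ layers, define

$$\eta(\ell)=\sup_{\rho_0}\big(1-\langle\mathrm{BEC}|\rho_\ell|\mathrm{BEC}\rangle\big),\qquad \mu=\cos\frac\pi M,\qquad \ell_*=\frac{\ln N}{2|\ln\mu|}.$$

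Thus $\mu^{\ell_*}=N^{-1/2}$. We have $\ell_*=\log_4N$ for $M=3$, and $\ell_*\approx M^2\ln N/\pi^2$ for large $M$.

Let $\Pi_\ell$ be the orthogonal projection on $\mathbb C^M$ that averages the two entries of each bond in layer $\ell$. Put $J=\Pi_1+\Pi_2-1$.

**Theorem 1.** *For all $M\ge3$ and $N,\ell\ge1$:*

*(a) The vector of mean populations is $\langle n(\ell)\rangle=J^{\ell-1}\Pi_1\langle n(0)\rangle$, and $|\langle n_j(\ell)\rangle-N/M|\le N\mu^{\ell-1}$.*

*(b) $\eta(\ell)\ge1-\exp(-3N\mu^{2\ell}/16)$.*

*(c) $\eta(\ell)$ tends to zero exponentially as $\ell\to\infty$.*

**Theorem 2.**

*(a) There is an absolute constant $K$ such that $\eta(\lfloor2\ell_*\rfloor)\le N^{-1/40}$ whenever $N\ge M^K$.*

*(b) Fix $M$ and $\varepsilon\in(0,1)$. As $N\to\infty$,*
$$\eta(\lfloor(1-\varepsilon)\ell_*\rfloor)\to1,\qquad\eta(\lceil(1+\varepsilon)\ell_*\rceil)\to0 .$$

*(c) There is a constant $C_M$ such that (b) also holds for pulses of any duration $\tau\ge C_M\ln N/(\gamma N)$.*

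Let $P$ be the projector on the BEC. Since the BEC is stationary, the Heisenberg evolution of $1-P$ is a positive operator that annihilates it. This operator is therefore at most $\eta(\ell)(1-P)$. Hence $\eta$ is nonincreasing, and

$$\eta(\ell+\ell')\le\eta(\ell)\,\eta(\ell')\quad\text{for even }\ell.\tag{3}$$

For $N\ge M^K$, the theorems show that fidelity $1/2$ is reached between layers $\ell_*-M^2$ and $2\ell_*$. By (3), infidelity $\varepsilon$ is reached in $O(M^2\ln(N/\varepsilon))$ layers.

### 4.1. Trap populations and the steady state

We have $(Jx)_j=(x_{j-1}+x_{j+1})/2$, with $x_0=x_1$ and $x_{M+1}=x_M$. The eigenvectors are $\cos(\pi r(j-\frac12)/M)$, with eigenvalues $\cos(\pi r/M)$ for $0\le r<M$. On the range of $\Pi_\ell$ we have $\Pi_{\ell+1}=J$. Consequently:

$$\text{a product of $r$ consecutive }\Pi\text{'s has norm at most }\mu^{r-1}\text{ on vectors with zero sum.}\tag{4}$$

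*Proof of Theorem 1(a).* A pulse conserves $n_j+n_{j+1}$ and all other occupations. It ends with $d_j$ empty, so the atoms on the bond are then split binomially. The occupations therefore evolve as if each atom on the bond chose one of its two traps independently. This is the binomial splitting process [12] with a deterministic schedule. Taking means and using (4) proves the claim. ∎

For example, the loading $(350,150,100)$ of Ref. [3] becomes $(250,250,100)$ and then $(250,175,175)$. It converges to 200 atoms per trap.

*Proof of Theorem 1(b).* Start with all atoms in trap 1. The occupations are then multinomial, with probabilities $p=J^{\ell-1}\Pi_1(1,0,\dots,0)^T$. Those of the BEC are multinomial with probabilities $1/M$.

Put $H^2=\sum_j(\sqrt{p_j}-M^{-1/2})^2$. The inequality $|\rho_{nn'}|^2\le\rho_{nn}\rho_{n'n'}$ bounds the fidelity by $(1-H^2/2)^{2N}\le e^{-NH^2}$. With $v_j=\cos(\pi(j-\frac12)/M)$,

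$$\mu^\ell\cos\frac\pi{2M}=\sum_jv_j\Big(p_j-\frac1M\Big)\le\sum_j\Big|p_j-\frac1M\Big|\le2H .$$

Finally, $\cos^2(\pi/2M)\ge3/4$. ∎

This also proves the first limit in Theorem 2(b).

*Proof of Theorem 1(c).* We adapt the reachability argument of Ref. [2]. Let $P_0$ project on an empty mode $d_j$. Consider the Kraus operator for $k$ emissions followed by no others. As the emission times tend to zero, it tends to a multiple of $(s_j^\dagger)^kP_0d_j^k$. By continuity, it suffices to find a product of such operators that gives an arbitrary vector a nonzero overlap with the BEC.

Decompose the vector by the eigenvalues of $D=N-A^\dagger A$, and let $\psi$ be its lowest nonzero component. At each pulse, take $k$ to be the largest occupation of $d_j$ present in $\psi$. The new lowest component is proportional to $(A^\dagger)^kP_0d_j^k\psi\ne0$, and its value of $D$ is smaller by $k$. If $k=0$, it is unchanged.

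Only the BEC is annihilated by all $d_j$. So $D$ drops in every two layers until it reaches zero. Compactness gives $\eta(2N)<1$, and (3) completes the proof. ∎

### 4.2. An exact classical representation of the pulses

Let $Q_\ell(\alpha)=\pi^{-M}\langle\alpha|\rho_\ell|\alpha\rangle$ be the Husimi function, a probability density on $\mathbb C^M$. If a set of $r$ orthonormal modes holds $n$ atoms, their total intensity under $Q_\ell$ has the Gamma distribution of shape $n+r$. For bond $j$ write

$$\sigma_j=\frac{\alpha_j+\alpha_{j+1}}{\sqrt2},\quad\beta_j=\frac{\alpha_j-\alpha_{j+1}}{\sqrt2},\quad\vartheta_j=\arg\sigma_j,\quad R_j=|\sigma_j|^2+|\beta_j|^2 .$$

An ideal linear amplifier preserves the phase distribution of the Husimi function [13, 14]. The next lemma gives an analogue for the nonlinear decay (2).

**Lemma 1.** *A pulse of any duration on bond $j$ preserves the joint distribution of $\vartheta_j$, $R_j$ and the amplitudes of all other traps.*

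*Proof.* The Husimi function of $|m,k\rangle\langle m',k'|$ is

$$\pi^{-2}e^{-R}\,\bar\sigma^m\sigma^{m'}\bar\beta^k\beta^{k'}/\sqrt{m!\,m'!\,k!\,k'!}.$$

Put $\bar m=(m+m')/2$. Integrating over $\arg\beta$ and $|\sigma|^2/R$ leaves the following density in $(\vartheta,R)$:

$$\delta_{kk'}\,\frac{e^{i(m'-m)\vartheta}}{2\pi}\,\frac{R^{\bar m+k+1}e^{-R}}{\Gamma(\bar m+k+2)}\,\frac{\Gamma(\bar m+1)}{\sqrt{m!\,m'!}} .$$

For $k\neq k'$, both terms of (2) integrate to zero. For $k=k'\geq1$, the shift $(m,m',k)\to(m+1,m'+1,k-1)$ multiplies the density by $(\bar m+1)/\sqrt{(m+1)(m'+1)}$, so the two terms cancel. For $k=k'=0$, both vanish. Operators on the other traps only contribute a common factor. ∎

We now construct a random path. Draw $\alpha(0)$ from $Q_0$. Given the past, draw $\alpha(\ell)$ from $Q_\ell$, conditioned to agree with $\alpha(\ell-1)$ in $(\vartheta_j,R_j)$ on each pulsed bond and in the amplitude of each unpaired trap. By Lemma 1, $\alpha(\ell)$ has distribution $Q_\ell$ exactly. The path is a mathematical coupling, and no measurement is made.

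After a layer of complete pulses, the $\beta_j(\ell)$ of the pulsed bonds are independent standard complex Gaussians. The map $\beta_j\to-\beta_j$ preserves both $Q_\ell$ and the conditioning. Hence each of these variables also has conditional mean zero given the past.

**Lemma 2.** *Let $I$ be an arc that depends only on the amplitudes orthogonal to $\sigma_j$. In any state,*
$$\Pr(|\sigma_j|\le B,\ \vartheta_j\in I)\le B|I|.$$

*Proof.* Given those amplitudes, the distribution of $\sigma_j$ is the Husimi function of a one-mode state. Its marginal along any axis is a quadrature distribution convolved with a Gaussian of variance $1/4$, so its density is below 1. The sector in question lies in a strip of width $B|I|$. ∎

### 4.3. Evolution away from antiphase

From now on, $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le C(M\ln N)^CY$. The constant $C$ is absolute, except that in Sections 4.5 and 4.6 it may depend on the fixed parameters. For $N\ge M^K$ with $K$ large, such factors are below any prescribed power of $N$. Set

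$$\nu=N^{-1/2},\qquad\Lambda=(\ln N)^2,\qquad L=\lfloor2\ell_*\rfloor\lesssim1 .$$

The norm $\|\alpha\|$ is constant along a path. Call the path *regular* if

- $|\|\alpha\|^2-N|\le M+\sqrt N\ln N$, and
- $|\beta_j(\ell)|^2\le\Lambda$ after every pulse up to layer $L$.

Gamma and Gaussian tail bounds show that a path is irregular with probability $O(1/N)$, uniformly in the initial state. The pathwise estimates below refer to regular paths.

**Densities.** Let $x_j=M|\alpha_j|^2/N$. The two intensities on a bond are $R/2\pm\operatorname{Re}\sigma\bar\beta$, so

$$x(\ell)=\Pi_\ell\,x(\ell-1)+O(\nu).\tag{5}$$

By (4), $|x_j(\ell)-1|\lesssim\mu^\ell+\nu$. Fix $\xi\in(0,1)$, and put $\ell_0=\lceil\xi\ell_*\rceil$ and $\delta=N^{-\xi/2}$. From layer $\ell_0$ on, $|x_j-1|\lesssim\delta$.

**Phases.** Let $\theta_j=\arg\alpha_j$. Let $\varphi_j\in(-\pi,\pi)$ represent $\theta_{j+1}-\theta_j$, and put $f_j=|\varphi_j|$. With $r=|\alpha_j|$ and $r'=|\alpha_{j+1}|$,

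$$\sqrt2\,\sigma_j=e^{i(\theta_j+\varphi_j/2)}\big[(r+r')\cos\tfrac{\varphi_j}2+i(r'-r)\sin\tfrac{\varphi_j}2\big].$$

Thus $\vartheta_j=\theta_j+\varphi_j/2+\chi_j$, where $\tan\chi_j=\frac{r'-r}{r'+r}\tan\frac{\varphi_j}2$. For $\ell\ge\ell_0$ it follows that

$$|\chi_j|\le\frac{f_j}2,\qquad|\chi_j|\lesssim\frac{\delta f_j}{\pi-f_j},\qquad|\sigma_j|\lesssim\sqrt N\,(\pi-f_j+\delta).\tag{6}$$

The angle $\vartheta_j$ divides $f_j$ into two *parts*, $g_j^\mp=|\varphi_j/2\pm\chi_j|$. A pulse sets both phases on its bond to $\vartheta_j+O(\nu)$. It therefore sends the part $g_j^-$ to the bond on the left, and $g_j^+$ to the bond on the right. Precisely, for $\ell\geq\ell_0$ and modulo $2\pi$,

$$\varphi_j(\ell+1)\equiv\begin{cases}O(\nu),&j\text{ pulsed in layer }\ell+1,\\ \pm g^+_{j-1}(\ell)\pm g^-_{j+1}(\ell)+O(\nu),&\text{otherwise.}\end{cases}\tag{7}$$

Here $g_0^+=g_M^-=0$. By (6), the two parts are nearly equal unless the bond is close to antiphase, $f_j\approx\pi$.

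**Lemma 3.** *Let $\ell_1\ge\ell_0$, and let $\delta/w$ be at most a fixed negative power of $N$. Suppose that for every initial state, with probability at least $1-p$, the path is regular and $f_j(\ell)\le\pi-w$ for all $j$ and all $\ell_1\le\ell\le L$. Then*

$$\eta(\ell)\lesssim\sqrt N\mu^{\ell-\ell_1}+\nu+p$$

*for every $\ell\le L$ with $\sqrt N\mu^{\ell-\ell_1}\le1$.*

*Proof.* Half the adjacency matrix of a path with $M-1$ vertices has norm $\mu$. On the stated event, (6) and (7) therefore give

$$\|f(\ell+1)\|\le(\mu+O(\delta/w))\|f(\ell)\|+O(\nu).$$

Since $L\cdot O(\delta/w)\le1$, we get $\|f(\ell)\|\lesssim\mu^{\ell-\ell_1}+\nu$. Let $\alpha_\perp$ be the component of $\alpha$ with zero sum. Combining the phase and density bounds gives

$$\|\alpha_\perp(\ell)\|\lesssim\sqrt N\mu^{\ell-\ell_1}+1.\tag{8}$$

It remains to separate the vacuum fluctuations from real excitations. Write

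$$\alpha(\ell)=\Pi_\ell\alpha(\ell-1)+\zeta_\ell+y_\ell,$$

where $\zeta_\ell$ contains the new amplitudes $\beta_j$ and $y_\ell$ contains the changes of the $\sigma_j$. Let primes denote values after a pulse. Since $\vartheta$ and $R$ are conserved,

$$|\sigma'-\sigma|=\frac{\big||\beta|^2-|\beta'|^2\big|}{|\sigma|+|\sigma'|}.$$

Here $|\sigma'|\ge\sqrt{N/M}$. So (8) gives $\|y_\ell\|\lesssim\sqrt N\mu^{2(\ell-\ell_1)}+\nu$.

Iterating from layer $\ell_1$ and using (4), we find $\alpha_\perp(\ell)=Z+W$, where

$$Z=\sum_{s=\ell_1+1}^{\ell}\Pi_\ell\cdots\Pi_{s+1}\zeta_s$$

and, on the stated event, $\|W\|\le W_0\lesssim\sqrt N\mu^{\ell-\ell_1}+\nu$.

The $\zeta_s$ are martingale differences with covariance $1-\Pi_s$. The covariance of $Z$ thus telescopes to $1-UU^\dagger$, where $U=\Pi_\ell\cdots\Pi_{\ell_1+1}$. As $Z$ has zero sum, $\mathbb E\|Z\|^2\le M-1$.

Let $X=\|\alpha_\perp(\ell)\|^2$, and let $F=\Pr(D=0)$ be the fidelity. Given $D$, the variable $X$ is Gamma distributed with shape $M-1+D$. A Gamma variable $Y$ of integer shape at most $M$ satisfies $\mathbb E(Y-M\Lambda)_+\le Me^{-\Lambda}$. Hence

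$$M-F-Me^{-\Lambda}\le\mathbb E\min(X,M\Lambda)\le(\sqrt{M-1}+W_0)^2+M\Lambda p .$$

Rearranging gives $1-F\lesssim W_0+\nu+p$. ∎

### 4.4. Arrays with $N\ge M^K$

*Proof of Theorem 2(a).* Take $\xi=4/5$, so that $\delta=N^{-2/5}$, and take $w=N^{-11/30}$. Suppose that $f_j(\ell+1)>\pi-w$ for some $\ell\ge\ell_0$. By (7), bond $j$ is not pulsed in layer $\ell+1$.

If each neighbouring bond had $f\le\pi-N^{-1/6}$ at time $\ell$, then (6) and (7) would give

$$f_j(\ell+1)\le\pi-N^{-1/6}+O(N^{-7/30})<\pi-w .$$

So one neighbour, say $j-1$, has $f>\pi-N^{-1/6}$. By (6), $|\sigma_{j-1}(\ell)|\lesssim N^{1/3}$.

Moreover, $\vartheta_{j-1}(\ell)$ lies within $O(w)$ of $\pi+\vartheta_{j+1}(\ell)$, or of $\pi+\theta_{j+1}(\ell)$ if trap $j+1$ is unpaired. That angle depends only on amplitudes orthogonal to $\sigma_{j-1}$. By Lemma 2, the event has probability $O(N^{1/3}w)=O(N^{-1/30})$.

A union bound over $j$ and $\ell$ verifies the hypothesis of Lemma 3, with $\ell_1=\ell_0+1$ and $p\lesssim N^{-1/30}$. Since $\sqrt N\mu^{L-\ell_1}\lesssim N^{-1/10}$, we obtain $\eta(L)\lesssim N^{-1/30}$. This is at most $N^{-1/40}$ for large $K$. ∎

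### 4.5. Fixed $M$ and $N\to\infty$

To get the sharp constant, we must remove antiphase bonds long before the densities have equilibrated. Fix $M$ and take $\xi=\varepsilon/2$. We will show that, for a constant $T$ and with probability $1-O(\sqrt\delta)$, all $f_j$ are at most $3/100$ at some layer in $[\ell_0,\ell_0+T]$.

This suffices. By (6) and (7), $\max_jf_j$ grows by only $O(\delta)$ per layer while it is below 1, so it stays below 1 up to layer $L$. Lemma 3, with $w=2$ and $\ell_1=\ell_0+T$, then gives

$$\eta(\lceil(1+\varepsilon)\ell_*\rceil)\lesssim N^{-\xi/4}\to0 .$$

**Step 1: a decreasing energy.** For a bond about to be pulsed, let $h_j=\min(g_j^-,g_j^+)\le\pi/2$. Call the bond a *kink* if $f_j\ge\pi-\sqrt\delta$. For any other bond, $\chi_j=o(1)$ by (6).

Give the smaller part the cost $2h_j^2$ and the larger part the cost $f_j^2-2h_j^2$. The costs then sum to $E=\sum_jf_j^2$, up to $o(1)$. Up to $o(1)$, each part is of one of two types:

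- type A has size $h$ and cost $2h^2$;
- type B has size $\pi-h$ and cost $\pi^2-2h^2$.

A missing part at an end of the array counts as type A with $h=0$.

Suppose a bond receives two parts with parameters $h,h'$. By (7), its new value of $f$ is at most the smaller of $\pi$ and their total size, up to $o(1)$. The pairs AA, BA and BB satisfy, respectively,

$$\begin{aligned}(h+h')^2&=2h^2+2h'^2-(h-h')^2,\\ \min(\pi,\pi-h+h')^2&\le\pi^2-2h^2+2h'^2-(h-h')^2,\\ \pi^2&\le2\pi^2-2h^2-2h'^2-(h-h')^2.\end{aligned}$$

The second line is immediate for $h'\ge h$, and reduces to $4h\le2\pi$ for $h'<h$. The third follows from $\pi^2\ge4\max(h,h')^2$.

A part that leaves the array removes a cost of at least $h^2$. Thus, up to $o(1)$, $E$ drops by at least the sum of squared successive differences of the $h_j$, with the sequence padded by zeros at both ends. By Cauchy–Schwarz,

$$E(\ell+1)\le E(\ell)-\frac1M\max_jh_j^2+o(1).\tag{9}$$

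**Step 2: a run of layers with persistent kinks.** Put $b=1/100$, and call a layer *quiet* if all its $h_j$ are at most $b$. Since $E\le\pi^2M$, Eq. (9) bounds the number of non-quiet layers among any fixed number $T$ of layers. For large $N$, this bound is independent of $T$.

In a quiet layer, each pulsed bond either is a kink or has $f\le2b+o(1)$. Each kink sends one large part, of size at least $\pi-b-o(1)$, to one side. All other parts are at most $b+o(1)$. By (7):

- a bond receiving no large part, or two, has $f\le2b+o(1)$;
- a bond receiving exactly one has $f\ge\pi-2b-o(1)$, and so is a kink if the next layer is quiet.

The number of kinks is therefore nonincreasing over consecutive quiet layers. It stays constant only if no large part leaves the array and no two large parts meet.

Set $t=\lceil1/\xi\rceil+1$. For a large enough constant $T$, the pigeonhole principle gives $t$ consecutive quiet layers with equal numbers of kinks among the $T$ layers following $\ell_0$. If that number is zero, all $f_j\le3b$ and we are done.

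Otherwise, record the starting layer of the run and the positions and directions of its kinks. There are boundedly many such *itineraries*. It remains to show that each has probability $O(\sqrt\delta)$.

**Step 3: persistence requires fine tuning.** Fix an itinerary and relabel its times as $0,\dots,t$. Choose a kink $j$ at time 0, and fix all amplitudes at that time that are orthogonal to $\sigma_j$. Compare any two regular paths with these amplitudes and this itinerary. Let $\Delta_i$ be the largest angular distance between their corresponding trap phases at time $i$.

By regularity, their values of $R_j$ differ by $O(\sqrt N)$. By (5), their vectors $x$ differ by $O(\nu)$ from time 1 on.

Consider a kink at time $i$, with $1\le i<t$. Let $\psi$, with $|\psi|\le b$, be the signed angle from the nearer trap phase to $\vartheta$. By symmetry, take this to be the left trap. Then $r\sin\psi=r'\sin(\varphi-\psi)$, so

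$$\varphi\equiv\pi+\psi-\arcsin(z\sin\psi),\qquad z=r/r'=1+O(\delta).$$

The $\psi$-derivative of the right side vanishes at $z=1$, and is therefore $O(\delta)$. Its $z$-derivative is bounded. The two values of $\psi$ differ by at most $\Delta_i+\Delta_{i+1}+O(\nu)$. Hence the two values of $\varphi$ on this kink differ, modulo $2\pi$, by

$$O\big(\delta(\Delta_i+\Delta_{i+1})+\nu\big).\tag{10}$$

At time $i$, divide the traps into *blocks*: the pairs just pulsed, and the unpaired traps. The phase is constant on a block up to $O(\nu)$.

Suppose a block was not produced by pulsing a kink. For $i\ge2$, its phase is a Lipschitz function of the preceding phases and densities, up to $O(\nu)$. It thus differs between the two paths by $O(\Delta_{i-1}+\nu)$.

A block produced by pulsing a kink is joined to an adjacent block by a new kink, on the side to which the large part went. Large parts neither meet nor leave the array. Following these links, we therefore reach a block not produced by a kink within $M$ steps. Applying (10) to each link gives

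$$\Delta_i\lesssim\Delta_{i-1}+\delta(\Delta_i+\Delta_{i+1})+\nu,\qquad2\le i<t .$$

At time 1, every block except the chosen one agrees in the two paths up to $O(\nu)$. One link then gives $\Delta_1\lesssim\delta(\Delta_1+\Delta_2)+\nu$.

By induction, $\Delta_i\lesssim\delta\Delta_{i+1}+\nu$ for $1\le i<t$. Since $\Delta_t\le\pi$,

$$\Delta_1\lesssim\delta^{t-1}+\nu\lesssim\nu .$$

The itinerary thus confines $\vartheta_j(0)$ to an arc of length $O(\nu)$, determined by the fixed amplitudes. By (6), it also requires $|\sigma_j(0)|\lesssim\sqrt{\delta N}$. Lemma 2 bounds its probability by $O(\sqrt\delta)$. This proves Theorem 2(b). ∎

### 4.6. Pulses of finite duration

*Proof of Theorem 2(c).* Put $c_0=3^{-M}/(4M)$. On a bond holding $n$ atoms, (2) shows that the occupation $k$ of $d_j$ is a death process with rates $\gamma k(n+1-k)$. For $1\le k\le n$ these rates are at least $\gamma n$. Using $(1-x)^{-1}\le e^{2x}$ for $0\le x\le\frac12$, its absorption time $S$ satisfies

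$$\mathbb E\,e^{\gamma nS/2}\le\exp\sum_{k=1}^n\frac n{k(n+1-k)}\le e^2n^2 .$$

For large $C_M$, it follows that after any pulse

$$\Pr(n\ge c_0N,\ k\ne0)\le N^{-10}.\tag{11}$$

Suppose $\Pr(k\ne0)=p$ after a pulse. The state is then within $2\sqrt p$ in trace norm of its $k=0$ block, which a complete pulse leaves unchanged. So the outputs of the finite and complete pulses differ by at most $4\sqrt p$.

The path construction of Section 4.2 also applies to finite pulses. By (11) and Gamma tail bounds, with probability $1-O(N^{-9})$, every pulse up to layer $L$ with $R\ge2c_0N$ ends with $|\beta|^2\le\Lambda$. Such a pulse gives each of its traps an intensity of at least $R/3$.

At any time, some trap has intensity at least $N/(2M)$. After $M$ further layers, every trap therefore has intensity at least $2c_0N$. Thus from layer $M$ on, every bond holds at least $c_0N$ atoms, except with probability $O(N^{-9})$. All pulses after layer $2M$ can then be replaced by complete ones, at a total cost of $o(1)$ in trace norm. The second limit in Theorem 2(b) follows, since the delay $2M$ is $o(\ell_*)$.

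For the first limit, use the initial state from Theorem 1(b). Under complete pulses, each $p_j$ is either zero or at least $2^{-M}$. Each bond is therefore empty or holds at least $c_0N$ atoms, except with exponentially small probability. The same replacement applies. ∎

## 5. Discussion

Ref. [3] observed numerically that the populations of three traps become constant. With one bond driven at a time, we have found these populations exactly for every $M$ and $N$, and identified the limiting state as a pure condensate. Theorem 2 adds a many-body convergence time to the uniqueness theory of Ref. [2]. Its leading term is exact at fixed $M$, and it is within a factor of about two uniformly for $N\ge M^K$. With the shortest pulses of Theorem 2(c), the total duration at fixed $M$ is of order $(\ln N)^2/(\gamma N)$.

The time $\ell_*$ is what the slowest diffusive mode would suggest. The difficulty is to show that no initial state does worse, since a bond in antiphase does not average its phases. Equation (9) shows that such a bond must either decay or be finely tuned, and Lemma 2 shows that quantum fluctuations make this tuning improbable.

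The theorems concern the master equation (1). In an experiment, the adiabatic elimination behind it requires detunings that are large compared with the Bose-enhanced decay rates. We have not optimized the constants, and we do not claim that $N=600$ lies in the asymptotic regime of Theorem 2. Theorem 1 has no such restriction. The argument uses the open ends of the array and does not cover rings. The preparation time at fixed filling as $M\to\infty$, and under continuous driving of all bonds with independent reservoirs, remains open.
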